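\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hfg}{\widehat{\mathfrak{g}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\hGamma}{\widehat{\Gamma}}

\title{Gauge transformations and lifting bundle gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

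\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gomi's theorem, which provides a lifting bundle gerbe with a connection and a curving whose Deligne class is Brylinski's obstruction class. The bundle gerbe connection is defined as the error term in the transformation law of a lifted connection form. Each assertion of the theorem then follows by applying one elementary operation to this defining equation.
\end{abstract}


\section{Introduction}

Let $\hGamma$ be a central extension of a Lie group $\Gamma$ by the circle group $\T$. A principal $\Gamma$-bundle $B \to X$ comes from a $\hGamma$-bundle exactly when a certain class in $H^3(X, \Z)$ vanishes. Murray \cite{Mu} realized this class by the lifting bundle gerbe $J_B$. When $B$ carries a connection $\theta$ and a \textit{splitting} $L$, Brylinski \cite{B} refined the class to a Deligne cohomology class.

Gomi \cite[Theorems 5.6, 5.9 and 5.11]{G} joined the two constructions. From $\theta$, $L$ and a linear split $\sigma$ of the Lie algebra extension he obtained an explicit connection and curving on $J_B$, and he proved that their Deligne class is Brylinski's class. His proof works with the components relative to $\sigma$: a connection $\nu_\sigma$ on $\hGamma \to \Gamma$, a group cocycle $Z_\sigma$, a Lie algebra cocycle $\omega_\sigma$ and a reduced splitting $\ell_\sigma$. It needs the translates and the curvature of $\nu_\sigma$, the cocycle identity and the derivative of $Z_\sigma$, and the transformation laws of $\omega_\sigma$ and $\ell_\sigma$. These are combined into four further formulas, whose unwanted terms cancel in pairs.

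In this paper we prove the same theorem, with the same forms, without any of these identities. We lift $\theta$ to an arbitrary 1-form $\Theta$ on $B$ with values in the Lie algebra of $\hGamma$. This form obeys the transformation law of a connection up to a central error, and we take the error as the definition of a 1-form $\nabla$ on $J_B = B \times \hGamma$:
$$
\Ad_{h^{-1}} b^*\Theta + h^{-1}dh = (bh)^*\Theta + \nabla .
$$
Here $b$ and $h$ are the two projections. A gauge transformation of this equation shows that $\nabla$ is a bundle gerbe connection. Taking the curvature of both sides gives the curving. Pulling back by local sections gives Brylinski's cocycle. The split is used only to read off Gomi's formulas, by substituting $\Theta = \sigma(\theta)$.

\smallskip

The ingredients have the following origins. On an open cover, the error term is the 1-form in Brylinski's cocycle \cite{B}; see also \cite{Sh, D-H}. Gomi identifies it with the pull-back of his connection in the last step of his proof, and our matching of the cocycles is his. An equation of the same shape defines module connections for a given bundle gerbe connection \cite{BCMMS}. The work closest to ours is that of Mickler \cite{Mi}, who regards $J_B$ as a principal $\hGamma$-bundle over $B$ and constructs a module connection on it, using that Gomi's form is a bundle gerbe connection. Our contribution is to reverse the order: once the equation is imposed globally as a definition, it proves the theorem.

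The accounts in \cite{V, W1} describe the general construction through Gomi's components. Direct computations for loop groups and their semidirect products with the circle are in \cite{Mu-S2, Mu-V}. Biswas and Upmeier \cite{B-U} treat $\Ad$-equivariant splits, for which $Z_\sigma$ and $\omega_\sigma$ vanish.

\medskip

Sections \ref{sec_deligne}, \ref{sec_lift} and \ref{sec_gerbe} contain the definitions and one textbook lemma on gauge transformations, which is the only tool we use. The proof of Gomi's theorem consists of Theorems \ref{thm_conn}, \ref{thm_curv} and \ref{thm_class} in Section \ref{sec_main}. The rest of that section recovers its consequences, and Section \ref{sec_example} gives two examples.


\section{Deligne cohomology groups}
\label{sec_deligne}

All maps are smooth. As in \cite{G}, manifolds and Lie groups may be infinite dimensional.

\begin{dfn}[\cite{B}]
The \textit{Deligne cohomology group} $H^2(X, \F^2)$ is the second hypercohomology of the complex of sheaves
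$$
\F^2 : \quad \underline{\T} \xrightarrow{\ d\log\ } \ii\,\underline{\Omega}^1
\xrightarrow{\ d\ } \ii\,\underline{\Omega}^2 .
$$
\end{dfn}

We represent its elements by \v{C}ech cocycles $(g_{\alpha\beta\gamma}, A_{\alpha\beta}, f_\alpha)$ on a good cover $\{ U_\alpha \}$. With $\delta$ the \v{C}ech differential, the cocycle conditions are $\delta g = 1$, $\delta A = -d\log g$ and $\delta f = dA$. The coboundary of a cochain $(t_{\alpha\beta}, c_\alpha)$ is $(\delta t,\ \delta c - d\log t,\ dc)$.


\section{Lifting problems}
\label{sec_lift}

Throughout, $q : \hGamma \to \Gamma$ is a central extension of Lie groups with kernel $\T$; in particular it is a principal $\T$-bundle. The induced map of Lie algebras $q_* : \hfg \to \g$ has kernel $\ii\R$. We fix a principal $\Gamma$-bundle $\pi : B \to X$ with a connection $\theta$, and we let $\hGamma$ act on $B$ through $q$.

For a Lie group $H$ with Lie algebra $\mathfrak{h}$, a form $a \in \Omega^1(M; \mathfrak{h})$ and a map $h : M \to H$, we write
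$$
a^h = \Ad_{h^{-1}} a + h^{-1}dh, \qquad F(a) = da + \tfrac{1}{2}[a, a],
$$
where $h^{-1}dh$ is the pull-back of the left Maurer-Cartan form. Both operations commute with pull-backs and with homomorphisms of Lie groups. The following rules are standard; see \cite[Chapter II]{K-N}.

\begin{lem} \label{lem_gauge}
{\bf (a)} We have $(a^h)^k = a^{hk}$ and $F(a^h) = \Ad_{h^{-1}} F(a)$.

{\bf (b)} If $H = \hGamma$ and $c \in \ii\Omega^1(M)$, then $(a + c)^h = a^h + c$ and $F(a + c) = F(a) + dc$.

{\bf (c)} An $\mathfrak{h}$-valued 1-form $a$ on a principal $H$-bundle $E$ is a connection if and only if $(xh)^*a = (x^*a)^h$ for all $M$ and all maps $x : M \to E$, $h : M \to H$.
\end{lem}

\begin{proof}
The first part of (a) follows from the Leibniz rule $(hk)^{-1}d(hk) = \Ad_{k^{-1}}(h^{-1}dh) + k^{-1}dk$. For the second, put $a' = \Ad_{h^{-1}}a$ and $m = h^{-1}dh$. Then $F(a' + m) = F(a') + [m, a'] + F(m)$, where $da' = \Ad_{h^{-1}}da - [m, a']$, and $F(m) = 0$ by the Maurer-Cartan equation. Part (b) holds because $\T$ is central. In (c), constant $h$ and constant $x$ give the two axioms of a connection, and these imply the general case by the Leibniz rule.
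\end{proof}

\begin{dfn}[\cite{B}]
A \textit{splitting} of $B$ is a map $L : B \times \hfg \to \ii\R$, linear in the second variable, such that
\begin{equation} \label{eq_L}
L(bh, \Ad_{h^{-1}}\xi) = L(b, \xi), \qquad L(b, z) = z
\end{equation}
for $b \in B$, $h \in \hGamma$, $\xi \in \hfg$ and $z \in \ii\R$.
\end{dfn}

Equivalently, $L$ is a retraction of the vector bundle $B \times_{\Ad} \hfg$ onto its subbundle $X \times \ii\R$. We fix a splitting from now on.

\begin{dfn}[\cite{B, G}] \label{dfn_obs}
On a good cover choose sections $s_\alpha : U_\alpha \to B$, maps $\hg_{\alpha\beta} = \hg_{\beta\alpha}^{\,-1} : U_\alpha \cap U_\beta \to \hGamma$ with $s_\beta = s_\alpha \hg_{\alpha\beta}$, and forms $\htheta_\alpha \in \Omega^1(U_\alpha; \hfg)$ with $q_*\htheta_\alpha = s_\alpha^*\theta$. The \textit{obstruction class} of $(B, \theta, L)$ is the class in $H^2(X, \F^2)$ of
\begin{equation} \label{eq_obs}
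z_{\alpha\beta\gamma} = \hg_{\alpha\beta}\hg_{\beta\gamma}\hg_{\gamma\alpha}, \quad
u_{\alpha\beta} = \htheta_\beta - (\htheta_\alpha)^{\hg_{\alpha\beta}}, \quad
K_\alpha = L(s_\alpha, F(\htheta_\alpha)).
\end{equation}
\end{dfn}

The next notation is needed only to state Gomi's formulas.

\begin{dfn}[\cite{G}]
A \textit{split} is a continuous linear map $\sigma : \g \to \hfg$ with $q_*\sigma = \id$. For $g = q(h) \in \Gamma$ and $\xi, \eta \in \g$ we put
\begin{align*}
Z_\sigma(g, \xi) &= \Ad_h \sigma(\xi) - \sigma(\Ad_g \xi), &
\ell_\sigma(b, \xi) &= L(b, \sigma(\xi)), \\
\omega_\sigma(\xi, \eta) &= [\sigma(\xi), \sigma(\eta)] - \sigma([\xi, \eta]), &
\nu_\sigma &= \widehat{\mu} - \sigma(q^*\mu),
\end{align*}
where $\widehat{\mu}$ and $\mu$ are the Maurer-Cartan forms of $\hGamma$ and $\Gamma$.
\end{dfn}


\section{Bundle gerbes}
\label{sec_gerbe}

Let $Y \to X$ be a map admitting local sections, and let $\pi_1$, $\pi_2$ be the projections of $Y^{[2]} = Y \times_X Y$ to the first and second factors.

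\begin{dfn}[\cite{Mu, Mu-S1}] \label{dfn_gerbe}
{\bf (a)} A \textit{bundle gerbe} is a $\T$-bundle $\rho : P \to Y^{[2]}$ with an associative product $P_{(y_1, y_2)} \times P_{(y_2, y_3)} \to P_{(y_1, y_3)}$ that is $\T$-equivariant in each factor.

{\bf (b)} A \textit{bundle gerbe connection} is a connection form $\nabla$ on $P$ with $(pp')^*\nabla = p^*\nabla + {p'}^*\nabla$ for all pointwise composable maps $p, p' : M \to P$.

{\bf (c)} A \textit{curving} for $\nabla$ is a form $f \in \ii\Omega^2(Y)$ with $d\nabla = \rho^*(\pi_2^*f - \pi_1^*f)$.
\end{dfn}

Condition (b) is the usual requirement that the product preserve connections, since the tensor product connection pulls back to $p^*\nabla + {p'}^*\nabla$ under $p \otimes p'$.

\begin{dfn}[\cite{Mu, Mu-S1}]
Choose sections $s_\alpha : U_\alpha \to Y$ and maps $e_{\alpha\beta} : U_\alpha \cap U_\beta \to P$ covering $(s_\alpha, s_\beta)$, and define $g_{\alpha\beta\gamma}$ by $e_{\alpha\beta}e_{\beta\gamma} = e_{\alpha\gamma}g_{\alpha\beta\gamma}$. With the signs of \cite{G}, the \textit{Deligne class} of $(P, \nabla, f)$ is the class of
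\begin{equation} \label{eq_class}
(g_{\alpha\beta\gamma},\ -e_{\alpha\beta}^*\nabla,\ -s_\alpha^*f).
\end{equation}
\end{dfn}


\section{Main results}
\label{sec_main}

\begin{dfn}[\cite{Mu}]
The \textit{lifting bundle gerbe} is $J_B = B \times \hGamma$, with $\T$ acting on the second factor, and with the projection $\rho : J_B \to B^{[2]}$ and the product given by
$$
\rho(b, h) = (b, bh), \qquad (b, h)(bh, k) = (b, hk).
$$
\end{dfn}

Thus $J_B$ is the pull-back of $\hGamma \to \Gamma$ by the map $\zeta : B^{[2]} \to \Gamma$ with $\zeta(b, bg) = g$.

A \textit{lift} of $\theta$ is any $\Theta \in \Omega^1(B; \hfg)$ with $q_*\Theta = \theta$, for instance $\sigma(\theta)$. No equivariance is required.

\begin{dfn}
For a lift $\Theta$ we put $f_\Theta = -L(\id_B, F(\Theta)) \in \ii\Omega^2(B)$, and we define $\nabla_\Theta \in \Omega^1(J_B; \hfg)$ by requiring
\begin{equation} \label{eq_key}
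(b^*\Theta)^h = (bh)^*\Theta + (b, h)^*\nabla_\Theta \tag{$*$}
\end{equation}
for every map $(b, h) : M \to J_B$.
\end{dfn}

The case $(b, h) = \id_{J_B}$ defines $\nabla_\Theta$, and every other case is a pull-back of this one.

\begin{thm}[{\cite[Theorem 5.6]{G}}] \label{thm_conn}
For every lift $\Theta$, the form $\nabla_\Theta$ is a bundle gerbe connection on $J_B$. For a split $\sigma$ we have
\begin{equation} \label{eq_gomi_conn}
\nabla_{\sigma(\theta)} = \zeta^*\nu_\sigma + \rho^* Z_\sigma(\zeta^{-1}, \pi_1^*\theta).
\end{equation}
\end{thm}

\begin{proof}
Put $g = q(h)$. Since $\theta$ is a connection, $(bh)^*\theta = (b^*\theta)^g$. So applying $q_*$ to \eqref{eq_key} shows that $\nabla_\Theta$ takes values in $\ii\R$.

Now transform \eqref{eq_key} by a map $k : M \to \hGamma$. Lemma \ref{lem_gauge} (a) and (b) give
$$
(b^*\Theta)^{hk} = ((bh)^*\Theta)^k + (b, h)^*\nabla_\Theta .
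$$
Subtracting $(bhk)^*\Theta$ from both sides, we get
\begin{equation} \label{eq_mult}
(b, hk)^*\nabla_\Theta = (bh, k)^*\nabla_\Theta + (b, h)^*\nabla_\Theta ,
\end{equation}
which is the compatibility with the product. If $k$ takes values in $\T$, then $(bh, k)^*\nabla_\Theta = k^{-1}dk$ by \eqref{eq_key}. Hence \eqref{eq_mult} also shows that $\nabla_\Theta$ is a connection on the $\T$-bundle, by Lemma \ref{lem_gauge} (c).

For $\Theta = \sigma(\theta)$ and $(b, h) = \id_{J_B}$, equation \eqref{eq_key} reads
\begin{align*}
\nabla_{\sigma(\theta)}
&= \Ad_{h^{-1}}\sigma(b^*\theta) + h^{-1}dh - \sigma\left(\Ad_{g^{-1}} b^*\theta + g^{-1}dg\right) \\
&= h^*\nu_\sigma + Z_\sigma(g^{-1}, b^*\theta).
\end{align*}
This is \eqref{eq_gomi_conn}, because $b = \pi_1 \circ \rho$, $g = \zeta \circ \rho$, and $h^*\nu_\sigma$ is the pull-back connection $\zeta^*\nu_\sigma$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.9]{G}}] \label{thm_curv}
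For every lift $\Theta$, the form $f_\Theta$ is a curving for $\nabla_\Theta$. For a split $\sigma$ we have
\begin{equation} \label{eq_gomi_curv}
f_{\sigma(\theta)} = -\tfrac{1}{2}\omega_\sigma(\theta, \theta) - \ell_\sigma(\id_B, F(\theta)).
\end{equation}
\end{thm}

\begin{proof}
Take $(b, h) = \id_{J_B}$ and apply $F$ to \eqref{eq_key}. Lemma \ref{lem_gauge} (a) and (b) give
$$
\Ad_{h^{-1}} b^*F(\Theta) = (bh)^*F(\Theta) + d\nabla_\Theta .
$$
Applying $L(bh, \cdot)$ and using \eqref{eq_L}, we get $-b^*f_\Theta = -(bh)^*f_\Theta + d\nabla_\Theta$. As $\rho = (b, bh)$, this is the condition for a curving. Formula \eqref{eq_gomi_curv} holds because $F(\sigma(\theta)) = \sigma(F(\theta)) + \frac{1}{2}\omega_\sigma(\theta, \theta)$ by the definition of $\omega_\sigma$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.11]{G}}] \label{thm_class}
For every lift $\Theta$, the Deligne class of $(J_B, \nabla_\Theta, f_\Theta)$ equals the obstruction class of $(B, \theta, L)$. In particular this holds for the forms \eqref{eq_gomi_conn} and \eqref{eq_gomi_curv}, whatever the split $\sigma$.
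\end{thm}

\begin{proof}
Given $s_\alpha$ and $\hg_{\alpha\beta}$ as in Definition \ref{dfn_obs}, put $e_{\alpha\beta} = (s_\alpha, \hg_{\alpha\beta})$ and $\htheta_\alpha = s_\alpha^*\Theta$. Then
$$
e_{\alpha\beta}e_{\beta\gamma} = e_{\alpha\gamma}z_{\alpha\beta\gamma}, \qquad
-e_{\alpha\beta}^*\nabla_\Theta = u_{\alpha\beta}, \qquad
-s_\alpha^*f_\Theta = K_\alpha ,
$$
by the definition of the product, by \eqref{eq_key}, and by the definition of $f_\Theta$ respectively. So \eqref{eq_class} and \eqref{eq_obs} are the same cocycle. Any other choice of $\htheta_\alpha$ is $s_\alpha^*\Theta + c_\alpha$ with $c_\alpha \in \ii\Omega^1(U_\alpha)$. By Lemma \ref{lem_gauge} (b) it changes \eqref{eq_obs} by the coboundary $(1, c_\beta - c_\alpha, dc_\alpha)$.
\end{proof}

This completes the proof of Gomi's theorem. Nothing below is needed for it.

\begin{rem}
For $c \in \ii\Omega^1(B)$ the definitions give
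\begin{equation} \label{eq_shift}
\nabla_{\Theta + c} = \nabla_\Theta + \rho^*(\pi_1^*c - \pi_2^*c), \qquad
f_{\Theta + c} = f_\Theta - dc .
\end{equation}
With $c = (\sigma' - \sigma)(\theta)$ these are the formulas for a change of split in \cite[Propositions 5.7 and 5.10]{G}. The definitions also commute with pull-back along any map $X' \to X$, which is \cite[Theorem 5.15]{G}.
\end{rem}

Equation \eqref{eq_key} also shows directly what the class obstructs. A \textit{lifting} of $B$ is a principal $\hGamma$-bundle $\hB \to X$ with a $\hGamma$-equivariant map $\hq : \hB \to B$ over $X$. A connection $\htheta$ on $\hB$ is \textit{compatible} if $q_*\htheta = \hq^*\theta$. The form $L(\hq, F(\htheta))$ is horizontal and invariant, so it descends to a 2-form on $X$, the \textit{scalar curvature} of $\htheta$.

A \textit{trivialization} of $(P, \nabla, f)$ is a $\T$-bundle $Q \to Y$ with a connection $N$ of curvature $f$, together with an isomorphism $P \cong \pi_1^*Q^* \otimes \pi_2^*Q$ preserving products and connections. The fiber of $\pi_1^*Q^* \otimes \pi_2^*Q$ consists of the $\T$-maps $Q_{y_1} \to Q_{y_2}$. So the isomorphism amounts to a multiplication $Q_{y_1} \times P_{(y_1, y_2)} \to Q_{y_2}$, $\T$-equivariant in each factor, with $(xp)p' = x(pp')$ and
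\begin{equation} \label{eq_triv}
(xp)^*N = x^*N + p^*\nabla
\end{equation}
for all composable maps $x : M \to Q$ and $p : M \to P$.

The next statement contains \cite[Corollary 5.13 and Proposition 5.14]{G}. In this generality it is due to Waldorf \cite[Section 2]{W1}.

\begin{prop}
Let $K \in \ii\Omega^2(X)$. Liftings of $B$ with a compatible connection $\htheta$ of scalar curvature $K$ correspond bijectively to trivializations of $(J_B, \nabla_\Theta, f_\Theta + \pi^*K)$, through $Q = \hB$ and $N = \htheta - \hq^*\Theta$.
\end{prop}

\begin{proof}
Without connections this is Murray's observation \cite{Mu}. A multiplication by $J_B$ on a $\T$-bundle $\hq : Q \to B$ is an action $xh = x\,(\hq(x), h)$ of $\hGamma$ that extends the action of $\T$ and covers the action on $B$. Such an action is the same as the structure of a lifting.

The formula $\htheta = \hq^*\Theta + N$ matches the forms $N \in \ii\Omega^1(Q)$ with the forms $\htheta$ satisfying $q_*\htheta = \hq^*\theta$. For $x : M \to Q$ and $h : M \to \hGamma$, equation \eqref{eq_key} gives
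$$
(x^*\htheta)^h - (xh)^*\htheta = x^*N + (\hq(x), h)^*\nabla_\Theta - (xh)^*N .
$$
Hence $\htheta$ is a connection if and only if \eqref{eq_triv} holds. In that case $N$ is a connection too, as we see by taking $h$ with values in $\T$. Finally, Lemma \ref{lem_gauge} (b) gives $L(\hq, F(\htheta)) = dN - \hq^*f_\Theta$. So $\htheta$ has scalar curvature $K$ if and only if $N$ has curvature $f_\Theta + \pi^*K$.
\end{proof}


\section{Examples}
\label{sec_example}

Lifts that do not come from a split can be convenient. The splitting itself singles one out, and so removes the auxiliary choice.

\begin{prop}
There is a unique lift $\Theta_L$ of $\theta$ with $L(\id_B, \Theta_L) = 0$. Its bundle gerbe connection does not depend on $\theta$:
$$
\nabla_{\Theta_L} = L(bh, h^{-1}dh),
$$
where $b$ and $h$ are the projections of $J_B$.
\end{prop}

\begin{proof}
A lift $\Theta + c$ satisfies the condition exactly when $c = -L(\id_B, \Theta)$. If we apply $L(bh, \cdot)$ to \eqref{eq_key}, then both terms containing $\Theta_L$ vanish by \eqref{eq_L}.
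\end{proof}

Next let $\Gamma$ be the loop group of $SU(2)$ and $\hGamma$ its central extension of level $n$ \cite{P-S}. We write $\partial$ for the derivative along the loop and put $\langle \xi, \eta \rangle = \frac{n\ii}{2\pi}\int_0^{2\pi}\Tr(\xi\eta)\,dt$. In the conventions of \cite{G} we have $\hfg = \g \oplus \ii\R$, with
\begin{align*}
[(\xi, z), (\eta, w)] &= ([\xi, \eta],\ \langle \xi, \partial\eta \rangle), \\
\Ad_h(\xi, z) &= (\Ad_g\xi,\ z - \langle g^{-1}\partial g, \xi \rangle), \qquad g = q(h).
\end{align*}
Let $\Phi : B \to \g$ be a twisted Higgs field \cite{Mu-S2}, that is, $\Phi(bg) = \Ad_{g^{-1}}\Phi(b) + g^{-1}\partial g$. Then $L(b, (\xi, z)) = z - \langle \Phi(b), \xi \rangle$ satisfies \eqref{eq_L}. The lift $\Theta = (\theta, 0)$ has $F(\Theta) = (F(\theta), \frac{1}{2}\langle \theta, \partial\theta \rangle)$, and so
$$
f_\Theta = \langle \Phi, F(\theta) \rangle - \tfrac{1}{2}\langle \theta, \partial\theta \rangle .
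$$
This is the curving of \cite[Section 6]{G} and, up to conventions, of \cite{Mu-S2}. The distinguished lift is $\Theta_L = (\theta, \langle \Phi, \theta \rangle)$, and by \eqref{eq_shift} its curving is $f_\Theta - d\langle \Phi, \theta \rangle$. For related modifications of Gomi's forms on loop spaces, compare the one-parameter family in \cite{W2}.


\end{document}
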